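\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\title{An elementary proof of Frobenius integrability on klt spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao and H\"oring showed that Demailly's integrability theorem for twisted holomorphic $p$-forms remains true on compact K\"ahler spaces with klt singularities. We give a short proof by integration by parts on the smooth locus. It needs no extension theorem for differential forms.
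\end{abstract}

\maketitle

\section{Introduction}

The kernel of a closed differential form is stable under the Lie bracket, so every holomorphic form on a compact K\"ahler manifold defines a foliation. For forms with values in a line bundle this fails, as the contact form on $\mathbb P^3$ shows. Demailly \cite{Dem02} discovered that it holds again when the dual of the line bundle is pseudoeffective. The purpose of this note is to give an elementary proof of the singular version of his theorem, which is due to Cao and H\"oring:

\begin{thm}[{\cite[Thm.~1.2]{CH24}}] \label{theorem-main}
Let $Y$ be a normal compact K\"ahler space which is klt, and let $\sA$ be a reflexive sheaf of rank one on $Y$. Suppose that $\sA^{[m]}$ is a pseudoeffective line bundle for some $m \geq 1$. Then for every non-zero
$$
u \in H^0(Y, (\Omega_Y^p \otimes \sA^\star)^{\star\star})
$$
the saturated subsheaf $S_u = \{ \xi \in T_Y \mid i_\xi u = 0\}$ is integrable.
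\end{thm}

As in the smooth case we obtain a more precise statement. If $h$ is the metric on $\sA$ induced by any singular metric on $\sA^{[m]}$ with positive curvature current, then $D'_{h^\star} u = 0$ and $i\Theta_h \wedge u = 0$ on the smooth locus of $Y$.

The proof in \cite{CH24}, the only earlier one we know of, takes place on a log resolution with exceptional divisor $E$. The form is lifted by the extension theorem of Kebekus and Schnell \cite{KS21}, which generalises \cite{GKKP11} and rests on the theory of mixed Hodge modules. Index-one covers are then used to show that the saturation of the pull-back of $\sA$ in $\Omega^p(\log E)$ is pseudoeffective. Finally a residue computation shows that its metric is singular enough along $E$ for Demailly's argument to survive a cut-off.

We use none of these steps, and we do not assume Demailly's theorem. Let $\omega$ be a K\"ahler form and $n = \dim Y$. On the smooth locus, $u$ and $h$ define a positive $(n-1,n-1)$-form $T$, and Demailly's computation says that
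$$
\int \eta \, |D'_{h^\star} u|^2 \leq \int \ddb \eta \wedge T
$$
for test functions $\eta \geq 0$ (Lemma \ref{lemma-demailly}). The theorem follows if we may take $\eta = 1$, so we have to allow the support of $\eta$ to meet the singular locus. This is a local problem. Locally $u$ is a holomorphic $p$-form $v$ defined up to a root of unity, and we make two observations.
\begin{itemize}
\item If $v$ and $dv$ are square integrable, the singular locus contributes nothing to the inequality (Proposition \ref{proposition-cutoff}). We use cut-off functions that are \emph{plurisubharmonic}. The main error term then has a sign, so we can bound it after discarding the singular weight of $h$.
\item On a klt space $v$ and $dv$ are square integrable (Lemma \ref{lemma-klt}). Since we measure with $\omega$, and not with a metric on a resolution, this is a statement about forms of top degree. For these it is immediate from the definition of klt.
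\end{itemize}

The tools are classical. Plurisubharmonic cut-offs $\chi$, and the estimate of $\partial \chi$ through $\ddb (\chi^2)$, come from the proof of the Skoda--El Mir theorem \cite{Sko82, EM84, Sib85}, cf.\ \cite[III.2]{Dem12}. They were applied to plurisubharmonic currents in \cite{DEE03}; see also \cite{Rup14} for cut-offs on the smooth locus of a complex space. The integrability of volume forms on klt spaces is well known, cf.\ \cite[Sect.~6]{EGZ09}. The idea of testing both $v$ and $dv$ against K\"ahler differentials of complementary degree is that of the extension criterion in \cite{KS21}. We prove below everything we need from these sources.

Our argument does not treat the log canonical case, which for $p=1$ is \cite[Prop.~1.4]{CH24}, nor the question on logarithmic forms raised in \cite[Question~1.3]{CH24}.

\section{Notation and terminology} \label{section-notation}

We follow \cite{Dem12} for plurisubharmonic (psh) functions and \cite{KM98} for klt singularities. We write $\sA^{[m]} = (\sA^{\otimes m})^{\star\star}$. For $U \subset Y$ we denote by $U^\circ$ the set of points of $U$ where $Y$ is smooth. \emph{All integrals are taken over the smooth locus.} Smooth functions and K\"ahler forms on $Y$ are restrictions of such objects under local embeddings in $\C^N$.

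Let $Y, \sA, u$ be as in Theorem \ref{theorem-main}, and fix a K\"ahler form $\omega$. If $p=n$, then $S_u=0$ and there is nothing to prove, so we assume $p<n$. For $(q,0)$-forms $\alpha, \beta$ with $q \leq n$ we set
$$
\langle \alpha, \beta \rangle := i^{q^2} \alpha \wedge \bar \beta \wedge \omega^{n-q},
\qquad |\alpha|^2 := \langle \alpha, \alpha \rangle .
$$
Up to a positive constant this is the pointwise hermitian product times the volume form. We say that a form $\alpha$ on $U^\circ$ is in $L^2_{\rm loc}(U)$ if $\int_K |\alpha|^2 < \infty$ for every compact set $K \subset U$. Note that $K$ may meet the singular locus.

Since $\sA^{[m]}$ is pseudoeffective, it has a singular metric with psh local weights. We fix one, and denote by $h$ its $m$-th root, a metric on the line bundle $\sA|_{Y^\circ}$. We only use that the weights are psh on $Y^\circ$ and locally bounded above on $Y$. This is equally clear if pseudoeffectivity is defined on a resolution.

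Every point of $Y$ has an open neighbourhood $U$, which we call a \emph{chart}, such that
\begin{itemize}
\item $U$ is embedded in an open subset of $\C^N$, and $\omega \leq C \sum_j i\, dz_j \wedge d\bar z_j$;
\item $U \setminus U^\circ$ is the common zero set of $f_1, \dots, f_r \in \sO(U)$, and $\sum_j |f_j|^2 \leq 1$;
\item $\sA^{[m]}|_U$ has a generator $\sigma$, whose squared norm is $e^{-m\varphi}$ with $\varphi \leq 0$.
\end{itemize}
Near any point of $U^\circ$ we can choose a generator $e$ of $\sA$ with $e^{\otimes m} = \sigma$, and write
$$
u = v \otimes e^\star, \qquad D'_{h^\star} u = (dv + \partial \varphi \wedge v) \otimes e^\star .
$$
Here $\partial \varphi$ is locally integrable on $U^\circ$ because $\varphi$ is psh. The holomorphic $p$-form $v$ is determined up to a constant $m$-th root of unity, and such a factor cancels in all the hermitian expressions below. In particular the forms
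$$
T_0 := i^{p^2} v \wedge \bar v \wedge \omega^{n-p-1}, \qquad
T := e^{\varphi}\, T_0, \qquad
|D'_{h^\star} u|^2 := e^\varphi\, |dv + \partial \varphi \wedge v|^2
$$
are well defined on $U^\circ$, and $T_0$ is smooth there. The last two do not depend on the chart, so they are defined on all of $Y^\circ$. Indeed, replacing $e$ by $ge$ multiplies $v$ and $dv + \partial \varphi \wedge v$ by $g$, and $e^\varphi$ by $|g|^{-2}$.

\section{Twisted forms on the smooth locus}

In this section we work in a chart $U$, and the klt assumption plays no role. The form $v$ is holomorphic, $\omega$ is closed and $i^{(p+1)^2} = (-1)^p\, i^{p^2+1}$. Hence for $(1,0)$-forms $a, b$ we have
\begin{equation} \label{equation-basic}
\begin{gathered}
i a \wedge \bar b \wedge T_0 = \langle a \wedge v, b \wedge v \rangle, \\
i a \wedge \dbar T_0 = \langle a \wedge v, dv \rangle, \qquad
\ddb T_0 = |dv|^2 .
\end{gathered}
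\end{equation}
The first identity shows that $T_0$ is positive, i.e.\ $\gamma \wedge T_0 \geq 0$ for every $(1,1)$-form $\gamma \geq 0$. The other two give, for every smooth real function $f$,
\begin{equation} \label{equation-leibniz}
\ddb (f T_0) = \ddb f \wedge T_0 + 2 \re \langle \partial f \wedge v, dv \rangle + f\, |dv|^2 .
\end{equation}

We start with a local form of the computation in \cite{Dem02}.

\begin{lemma} \label{lemma-demailly}
For every smooth function $\eta \geq 0$ with compact support in $U^\circ$ we have
\begin{equation} \label{equation-main}
\int \eta\, |D'_{h^\star} u|^2 \leq \int \ddb \eta \wedge T .
\end{equation}
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\supp \eta$ lies in a coordinate ball of $U^\circ$. Convolution gives smooth psh functions $\varphi_\nu$ decreasing to $\varphi$ near $\supp \eta$. We have $\partial \varphi_\nu \to \partial \varphi$ in $L^1$, hence almost everywhere after passing to a subsequence. Formula \eqref{equation-leibniz} with $f = e^{\varphi_\nu}$ reads
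$$
\ddb (e^{\varphi_\nu} T_0) = e^{\varphi_\nu}\, \ddb \varphi_\nu \wedge T_0 + e^{\varphi_\nu}\, |dv + \partial \varphi_\nu \wedge v|^2 .
$$
The first term on the right is non-negative, so by Stokes' theorem
$$
\int \eta\, e^{\varphi_\nu}\, |dv + \partial \varphi_\nu \wedge v|^2 \leq \int e^{\varphi_\nu}\, \ddb \eta \wedge T_0 .
$$
We conclude by Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

\begin{proposition} \label{proposition-cutoff}
Assume that $v$ and $dv$ are in $L^2_{\rm loc}(U)$. Then for every smooth function $\eta \geq 0$ with compact support in $U$, the form $\ddb \eta \wedge T$ is integrable and \eqref{equation-main} holds.
\end{proposition}

\begin{proof}
Let $\theta$ be any smooth real function with compact support in $U$. Then $\pm \ddb \theta$ and $i \partial \theta \wedge \dbar \theta$ are bounded above by $C\omega$ for some constant $C$. Since $T_0$ is positive and $\omega \wedge T_0 = |v|^2$, we get
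\begin{equation} \label{equation-bounds}
\pm\, \ddb \theta \wedge T_0 \leq C |v|^2, \qquad |\partial \theta \wedge v|^2 \leq C |v|^2 .
\end{equation}
As $e^\varphi \leq 1$, the form $\ddb \theta \wedge T$ is integrable. By \eqref{equation-leibniz} and the Cauchy--Schwarz inequality, $\ddb (\theta T_0)$ is integrable as well.

Fix a smooth convex non-decreasing function $\kappa \colon \R \to \R$ with $\kappa = 0$ on $(-\infty, -1]$ and $\kappa(0) = 1$. For $k \geq 1$ set
$$
\chi_k := \kappa \Big( \frac{1}{k} \log \sum_j |f_j|^2 \Big).
$$
The function $\chi_k$ is smooth and psh, takes values in $[0,1]$ and vanishes near $U \setminus U^\circ$. Moreover $\chi_k \to 1$ and $\partial \chi_k \to 0$ uniformly on compact subsets of $U^\circ$. The set $\supp \chi_k \cap \supp \theta$ is compact in $U^\circ$, which justifies the two applications of Stokes' theorem below. Put $K := \supp \eta$.

\medskip

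{\em Step 1: The forms $\partial \chi_k \wedge v$ converge weakly to zero in $L^2(K^\circ)$.}
Choose $\theta \geq 0$ as above with $\theta = 1$ on $K$. Since $\chi_k$ is psh and non-negative, we have $2 i \partial \chi_k \wedge \dbar \chi_k \leq \ddb (\chi_k^2)$. Hence
$$
2 \int_K |\partial \chi_k \wedge v|^2 \leq \int \ddb (\chi_k^2) \wedge \theta T_0 = \int \chi_k^2\; \ddb (\theta T_0) .
$$
The right hand side is bounded independently of $k$, because $\ddb (\theta T_0)$ is integrable. Thus the sequence $\partial \chi_k \wedge v$ is bounded in $L^2(K^\circ)$. It follows that
\begin{equation} \label{equation-weak}
\lim_{k \to \infty} \int_K \langle \partial \chi_k \wedge v, w \rangle = 0
\end{equation}
for every square integrable $(p+1,0)$-form $w$ on $K^\circ$, defined up to the same roots of unity as $v$. Indeed, this holds by uniform convergence if $w$ has compact support in $K^\circ$, and such forms are dense in $L^2(K^\circ)$.

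\medskip

{\em Step 2: Passing to the limit.}
We apply Lemma \ref{lemma-demailly} to $\eta \chi_k$ and expand $\ddb(\eta \chi_k)$:
\begin{align*}
\int \eta \chi_k\, |D'_{h^\star} u|^2 \leq \int \chi_k\, \ddb \eta \wedge T
&+ 2 \re \int \langle \partial \chi_k \wedge v,\, e^\varphi \partial \eta \wedge v \rangle \\
&+ \int e^\varphi \eta\; \ddb \chi_k \wedge T_0 .
\end{align*}
The first term on the right tends to $\int \ddb \eta \wedge T$ by dominated convergence. The second tends to zero by \eqref{equation-weak}, since $e^\varphi \partial \eta \wedge v$ is square integrable by \eqref{equation-bounds}. In the third term the form $\eta\, \ddb \chi_k \wedge T_0$ is non-negative and $e^\varphi \leq 1$. By Stokes' theorem and \eqref{equation-basic}, this term is therefore at most
$$
\int \ddb \chi_k \wedge \eta T_0 = - \int i \partial \chi_k \wedge \dbar (\eta T_0)
= - \int \langle \partial \chi_k \wedge v,\, \partial \eta \wedge v + \eta\, dv \rangle ,
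$$
which tends to zero, again by \eqref{equation-weak}. Fatou's lemma, applied to the left hand side, now gives \eqref{equation-main}.
\end{proof}

\section{Square integrability on klt spaces}

We now verify the assumption of Proposition \ref{proposition-cutoff}.

\begin{lemma} \label{lemma-klt}
Let $U$ be a chart of the klt space $Y$. Let $\alpha$ be a holomorphic $q$-form on $U^\circ$, defined locally up to an $m$-th root of unity. Then $\alpha$ is in $L^2_{\rm loc}(U)$. In particular this holds for $v$ and $dv$.
\end{lemma}

\begin{proof}
Since $\omega \leq C \sum_j i\, dz_j \wedge d \bar z_j$, we have
$$
|\alpha|^2 \leq C' \sum_{J} |\alpha \wedge dz_J|^2 ,
$$
where $J$ runs over the subsets of $\{1, \dots, N\}$ with $n-q$ elements. So we may assume that $q=n$. In this case $|\alpha|^2 = i^{n^2} \alpha \wedge \bar \alpha$ does not involve the metric.

The claim is local, so we may also assume that $\sO_U(\ell K_U)$ has a generator $\tau$ for some multiple $\ell$ of $m$. The pluricanonical form $\alpha^{\otimes \ell}$ is single-valued. Thus $\alpha^{\otimes \ell} = g \tau$ with $g$ holomorphic on $U^\circ$, and hence on $U$ by normality.

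Let $\pi \colon X \to U$ be a log resolution. By the definition of klt singularities, the divisor of $\pi^\star \tau$ is $\ell \sum a_j E_j$, where $\sum E_j$ has simple normal crossings and all $a_j > -1$. In local coordinates $x$ on $X$ adapted to $\sum E_j$, the density of $\pi^\star |\alpha|^2$ is therefore $O(\prod_j |x_j|^{2a_j})$, which is integrable. Since $\pi$ is proper, the lemma follows.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Cover $Y$ by finitely many charts, and let $(\eta_j)$ be a smooth partition of unity subordinate to this cover. By Lemma \ref{lemma-klt} and Proposition \ref{proposition-cutoff}, inequality \eqref{equation-main} holds for each $\eta_j$. The forms $T$ and $|D'_{h^\star} u|^2$ are globally defined on $Y^\circ$, so we can add these inequalities:
$$
\int_{Y^\circ} |D'_{h^\star} u|^2 \leq \int_{Y^\circ} \ddb \Big( \sum_j \eta_j \Big) \wedge T = 0 .
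$$
Since $e^\varphi > 0$ almost everywhere, we obtain in every chart
\begin{equation} \label{equation-closed}
dv = - \partial \varphi \wedge v \qquad \text{almost everywhere on } U^\circ .
\end{equation}
This says that $D'_{h^\star} u = 0$. Applying $\dbar$ in the sense of currents gives $i \Theta_h \wedge u = 0$ on $Y^\circ$.

Let now $\xi, \xi'$ be local sections of $S_u$, so that $i_\xi v = i_{\xi'} v = 0$. By Cartan's formula and \eqref{equation-closed} we have, almost everywhere,
$$
i_{[\xi, \xi']} v = - i_{\xi'} i_\xi\, dv = i_{\xi'} i_\xi (\partial \varphi \wedge v) = 0 .
$$
The left hand side is holomorphic, so $i_{[\xi, \xi']} u$ vanishes on the smooth locus. Being a section of a reflexive sheaf, it is zero. Thus $[\xi, \xi']$ is a section of $S_u$.
\end{proof}

\begin{remark}
The klt assumption was used only for the case $q=n$ of Lemma \ref{lemma-klt}. The proof therefore also applies if $(Y, \Delta)$ is klt for some effective $\Q$-divisor $\Delta$: take for $\tau$ a generator of $\sO_U(\ell (K_U + \Delta))$.
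\end{remark}

\end{document}
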